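\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[british]{babel}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GO}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}

\title[The grand orbit conjecture for curves]{The grand orbit conjecture for curves\\ under non-polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt's grand orbit conjecture, a dynamical counterpart of Lang's conjecture on division points, predicts that a curve meets a product of grand orbits in a finite set unless the curve is special. We prove it over $\Qb$ for curves in $(\PP^1)^r$ and rational maps of arbitrary degrees which have no exceptional point and are not Latt\`es maps. Earlier results concern polynomials. We also show that large Galois orbits in a grand orbit equidistribute, although their heights need not tend to zero. The proofs use Vojta's inequality for points of bounded degree on curves, which we quote from recent preprints.
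\end{abstract}

\maketitle

\section{Introduction}
Throughout, points, curves and rational maps are defined over a fixed algebraic closure $\Qb\subset\CC$ of $\QQ$, and curves are irreducible. Let $f:\PP^1\to\PP^1$ be a rational map of degree $d\geq2$, with iterates $f^n$ and canonical height $\hh_f$. A point is \emph{wandering} if it is not preperiodic, and \emph{exceptional} if it has only finitely many iterated preimages. Exceptional points exist precisely when $f^2$ is conjugate to a polynomial.

We call $f$ \emph{admissible} if it has no exceptional point and is not a Latt\`es map. A general rational map of any degree $d\geq2$ is admissible.

\begin{D}
The \emph{forward orbit} of a point $\alpha$ is $\OO_f(\alpha)=\{f^N(\alpha):N\geq0\}$, and its \emph{grand orbit} is
\[ \GO_f(\alpha)=\{x : f^n(x)\in\OO_f(\alpha)\text{ for some }n\geq0\}. \]
The least such $n$ is the \emph{depth} $n(x)$ of $x$. The \emph{small orbit} of $\alpha$ consists of the $x$ with $f^n(x)=f^n(\alpha)$ for some $n$.

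A curve $C\subset(\PP^1)^r$ is \emph{non-fibral} if no coordinate is constant on it. It is \emph{special} for $f_1,\dots,f_r$ if it is preperiodic under $(f_1^{a_1},\dots,f_r^{a_r})$ for some positive integers $a_j$.
\end{D}

A grand orbit plays the role of the division group of a finitely generated group. Following a suggestion of Ghioca, Schmidt \cite[Conjecture 1]{Schmidt} proposed the corresponding form of Lang's conjecture for hypersurfaces of $(\PP^1)^r$. For plane curves it reads as follows.

\begin{con}[Grand Orbit Conjecture]\label{con}
Let $f,g$ be rational maps of degree at least $2$. If a curve $C\subset\PP^1\times\PP^1$ contains infinitely many points of $\GO_f(\alpha)\times\GO_g(\beta)$, then either $C$ is preperiodic under a pair of maps, not both of degree one, which commute with iterates of $f$ and of $g$ respectively, or $C$ is stratified by $f$ or $g$.
\end{con}

The second alternative \cite[Definition 2]{Schmidt} accounts for fibres and for cosets in algebraic groups, and we shall not need it.

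The conjecture joins two well studied problems. For preperiodic $\alpha$ and $\beta$ it is a question of Manin--Mumford type, settled by Ghioca, Nguyen and Ye \cite{GNY}. If only the points $(f^n(\alpha),g^n(\beta))$ are counted, it is a case of the dynamical Mordell--Lang conjecture. For this see Xie, Yang and Zheng \cite{XYZ}, and Mishra's result for products of curves, reported in \cite[Theorem 1]{DML}. Intersections of two forward orbits were studied by Ghioca, Tucker and Zieve \cite{GTZ} and by Pakovich \cite{Tame}.

In general, however, the points of a grand orbit have neither small height nor bounded degree. Schmidt treats such points when $f=g$ is a polynomial and $\alpha=\beta$. He settles the case of the small orbit, and that of the grand orbit when $\alpha$ escapes to infinity at a finite place of good reduction prime to $d$ \cite[Theorems 1 and 2]{Schmidt}. His proofs rest on the B\"ottcher coordinate at the exceptional point $\infty$, which has no counterpart for an admissible map.

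Here we prove Conjecture~\ref{con} for all admissible maps and all starting points, and we allow points of small height as well.

\begin{thm}\label{th:main}
Let $f_1,\dots,f_r$ be admissible maps, $r\geq2$, and let $\Gamma_j$ be a finite union of grand orbits of $f_j$. Let $C\subset(\PP^1)^r$ be a non-fibral curve which is not special. Then there is $\epsilon>0$ such that only finitely many points $(x_1,\dots,x_r)\in C$ satisfy
\[ x_j\in\Gamma_j\quad\text{or}\quad\hh_{f_j}(x_j)\leq\epsilon\qquad\text{for every }j. \]
\end{thm}

For one map and one orbit we obtain the conclusions of Schmidt's two theorems, with no local hypothesis.

\begin{cor}\label{cor}
Let $f$ be admissible and $\alpha$ wandering. A non-fibral curve with infinitely many points in $\GO_f(\alpha)^2$ is a component of $f^n(x)=f^m(y)$ for some $n,m\geq0$. If infinitely many of these points have both coordinates in the small orbit of $\alpha$, one can take $n=m$.
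\end{cor}

The main step describes the action of Galois on a grand orbit. We write $\mu_f$ for the measure of maximal entropy of $f$.

\begin{thm}\label{th:equi}
Let $f$ be admissible of degree $d$ and let $\alpha$ be a point.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is $c>0$ such that $[\QQ(x):\QQ]\geq c\,d^{n(x)}$ for all $x\in\GO_f(\alpha)$ with $\hh_f(x)\geq\eta$.
\item[(ii)] Let $X$ be a smooth projective curve, let $\pi:X\to\PP^1$ be non-constant, and let $f,\alpha,X,\pi$ be defined over a number field $K$. If $\pi(P_i)\in\GO_f(\alpha)$ and $[K(P_i):K]\to\infty$, then the $\Gal(\Qb/K)$-orbits of the $P_i$ equidistribute in $X(\CC)$ with respect to $\pi^*\mu_f/\deg\pi$.
\end{enumerate}
\end{thm}

Part (i) is sharp up to the constant. It shows that $f^n(x)=f^n(\alpha)$ acquires only boundedly many new Galois orbits of solutions at each step. Compare the cancellation theorem of Bell, Matsuzawa and Satriano \cite{BMS}, which concerns solutions in a fixed number field. Part (ii) is false for polynomials, because a small orbit may lie on a level curve of the Green function.

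All three statements depend on Vojta's inequality for curves, Theorem~\ref{th:vojta} below. A proof of this inequality was released by OpenAI in 2026 \cite{OAI}; we quote it after \cite{Bourgain,Manin} and have not checked it. It enters exactly once, in Proposition~\ref{pr:disc}. A reader who prefers not to rely on that preprint should regard Theorem~\ref{th:vojta} as a hypothesis. We do not treat non-admissible maps or subvarieties of higher dimension.

The proof compares two bounds for the discriminant of the field generated by a point $x$ of depth $n$. Shortly before the orbits of $x$ and $\alpha$ merge, they give a point of bounded degree and large height on one of finitely many curves. These curves have genus at least $2$ by a theorem of Levin, so the discriminant is large. (The use of $abc$ to produce ramification in preimage fields goes back to Bridy and Tucker \cite{BT}.) On the other hand, a point of moderate height can only generate a field of such a discriminant if its degree is of order $d^n$. The resulting constant is uniform over all covers of the line. This replaces Kummer theory and gives equidistribution, in the spirit of the work of Poonen \cite{Poonen} and Zhang \cite{Zhang} on almost division points. We then conclude with a rigidity theorem of Ji and Xie.

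\section{Preliminaries}
In this section $f$ is an admissible map of degree $d$, and $h$ is the absolute logarithmic Weil height. Abstract curves are smooth and projective. The genus of an embedded curve is that of its normalization.

\subsection{Canonical height and depth}
We have $\hh_f\circ f=d\,\hh_f$ and $|h-\hh_f|\leq c_f$ for a constant $c_f$. The zeros of $\hh_f$ are the preperiodic points. Suppose that $f$ and $\alpha$ are defined over a number field $K$, and let $x\in\GO_f(\alpha)$. The $K$-conjugates of $x$ lie in $\GO_f(\alpha)$ and have the same depth and canonical height as $x$. Moreover
\begin{equation}\label{eq:trivial}
[K(x):K]\leq d^{n(x)},\qquad n(f^M(x))=n(x)-M\quad\text{for }0\leq M\leq n(x).
\end{equation}

\subsection{Vojta's inequality}
For a number field $L$ put
\[ \Delta(L)=\frac{\log|\operatorname{disc}L|}{[L:\QQ]}. \]
If $L\subset L'$, then $0\leq\Delta(L)\leq\Delta(L')$. Vojta \cite{Vojta} conjectured that the points of bounded degree on a curve $X$ over $K$ satisfy $h_{K_X}(P)\leq\Delta(K(P))+\epsilon h_A(P)+O(1)$ for $A$ ample and $\epsilon>0$. This is a case of \cite[Theorem A]{OAI}; see \cite{Bourgain} and \cite[Appendix A]{Manin}. Since $K_X$ is ample in genus at least $2$, it implies the following weaker statement, which is all we need.

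\begin{thm}\label{th:vojta}
Let $X$ be a curve of genus at least $2$ over a number field $K$, let $\pi:X\to\PP^1$ be non-constant and let $D\geq1$. There is $c>0$ such that
\[ h(\pi(P))\leq c\,\bigl(\Delta(K(P))+1\bigr) \]
for all $P\in X$ with $[K(P):K]\leq D$.
\end{thm}

\subsection{An upper bound for the discriminant}
The next lemma adapts the discriminant inequality of Mahler and Silverman \cite{Silverman} to a cover of the line. What matters is the factor $1/m$.

\begin{lem}\label{lem:mahler}
Let $\pi:X\to\PP^1$ be a map of curves of degree $m\geq1$ over a number field $K$. There is $c=c(X,\pi,K)$ such that every $P\in X$ with $\pi(P)\neq\infty$ and $[K(P):K]=D$ satisfies
\[ \Delta(K(P))\leq2\Bigl(\frac Dm+c\Bigr)h(\pi(P))+\log D+c. \]
\end{lem}

\begin{proof}
Let $L=K(P)$, with relative discriminant $\mathfrak d$ over $K$. For a $K$-basis $b_1,\dots,b_D$ of $L$ put $t=\det(\sigma b_j)^2\in K^*$, where $\sigma$ runs over the $K$-embeddings of $L$. At a finite place $v$ we can rescale the $b_j$ in each factor of $L\otimes K_v$ so that their largest absolute value is $1$. They are then integral, whence
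\[ |t|_v\leq|\mathfrak d|_v\prod_\sigma\max_j|\sigma b_j|_v^2. \]
At an infinite place the same holds with $D^D$ in place of $|\mathfrak d|_v$, by Hadamard's inequality. The product formula gives
\begin{equation}\label{eq:silverman}
\Delta(L)\leq\Delta(K)+\log D+2h(b_1:\dots:b_D).
\end{equation}

Let $A$ be the polar divisor of $\pi$. As $\pi$ is finite, $\bigoplus_{s\geq0}H^0(X,sA)$ is a finitely generated module over the homogeneous coordinate ring of $\PP^1$. Let $\omega_1,\dots,\omega_q\in K(X)$ be homogeneous generators. They are integral over $K[\pi]$, so
\[ h(1:\omega_1(P):\dots:\omega_q(P))\leq c'h(\pi(P))+c' \]
with $c'$ independent of $P$. Let $\gamma$ be the genus of $X$ and $s=\lceil(D+2\gamma-1)/m\rceil$. By Riemann--Roch, evaluation $H^0(X,sA)\to L$ is surjective. Hence we can choose the $b_j$ among the numbers $\pi(P)^k\omega_i(P)$ with $0\leq k\leq s$. Then $h(b_1:\dots:b_D)\leq(s+c')h(\pi(P))+c'$, and \eqref{eq:silverman} gives the claim.
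\end{proof}

\subsection{The measure of maximal entropy}
The probability measure $\mu_f$ has continuous potentials, its support is the Julia set $J_f$, and $f^*\mu_f=d\mu_f$. Since $f$ has no exceptional point, the theorem of Freire--Lopes--Ma\~n\'e \cite{FLM} and Lyubich \cite{Lyubich} gives
\begin{equation}\label{eq:flm}
d^{-M}(f^M)^*\delta_z\longrightarrow\mu_f\qquad\text{weakly, uniformly in }z\in\PP^1(\CC).
\end{equation}
We also use the equidistribution of small points \cite[Theorem 3.1]{Yuan}, applied to the pull-back of the canonical adelic metric of $f$.

\begin{thm}\label{th:yuan}
Let $\pi:X\to\PP^1$ be a non-constant map of curves, with $f,X,\pi$ defined over $K$. If the points $P_i\in X$ are distinct and $\hh_f(\pi(P_i))\to0$, then their $\Gal(\Qb/K)$-orbits equidistribute with respect to $\pi^*\mu_f/\deg\pi$.
\end{thm}

\subsection{Local symmetries of Julia sets}
Monomial and Chebyshev maps have exceptional points. So an admissible map is not monomial, Chebyshev or Latt\`es, and two rigidity theorems apply to it. The first is due to Levin \cite{Levin}. We use the form given by Dujardin, Favre and Gauthier.

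\begin{thm}[\cite{DFG} Corollary 2.4]\label{th:levin}
Let $U\subset\PP^1(\CC)$ be a connected open set meeting $J_f$. There are only finitely many holomorphic maps $\sigma:U\to\PP^1(\CC)$ with $\sigma^{-1}(J_f)=J_f\cap U$ and $\sigma^*\mu_f=\mu_f$ on $U$.
\end{thm}

\begin{thm}[\cite{JX} Theorem 1.7]\label{th:jx}
Let $f,g$ be admissible and let $U$ be a round disc meeting $J_g$. Let $\sigma:U\to\sigma(U)\subset\PP^1(\CC)$ be biholomorphic, with $\sigma_*\mu_g$ a positive multiple of $\mu_f$ on $\sigma(U)$. Then $\{(\sigma(y),y):y\in U\}$ lies on an irreducible algebraic curve which is preperiodic under $(f^a,g^b)$ for some $a,b\geq1$.
\end{thm}

\subsection{Ramification of iterates}

\begin{lem}\label{lem:ram}
Let $\pi:X\to\PP^1$ be a map of curves of degree $m\geq1$ and let $\epsilon>0$. There are a finite set $E\subset\PP^1$ and an integer $M_0$ with the following property. For $M\geq M_0$ and $z\notin E$, the ramified points of $f^M\circ\pi$ above $z$ have total multiplicity at most $\epsilon md^M$.
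\end{lem}

\begin{proof}
The map $f$ has at most two totally ramified points. If $f^3$ were totally ramified at $\zeta$, two of $\zeta,f(\zeta),f^2(\zeta)$ would coincide. This would give a cycle of totally ramified points, and these would be exceptional. Hence all local degrees of $f^j$ are at most $d^2\kappa^j$, where $\kappa=(d^3-1)^{1/3}<d$.

Let $P$ be a ramified point of $f^M\circ\pi$ above $z$. Either $P$ is one of the $R$ ramification points of $\pi$, or there are $1\leq j\leq M$ and a critical point $\zeta$ of $f$ with $f^{M-j}(\pi(P))=\zeta$ and $f^j(\zeta)=z$. Points of the first kind contribute at most $Rmd^2\kappa^M$. Those belonging to a given pair $(j,\zeta)$ contribute at most $md^{M-j}d^2\kappa^j$. Let $E$ consist of the $f^j(\zeta)$ with $\zeta$ critical and $1\leq j\leq J$. For $z\notin E$ the total multiplicity is at most
\[ md^M\cdot d^2\Bigl(R(\kappa/d)^M+(2d-2)\sum_{j>J}(\kappa/d)^j\Bigr). \]
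It remains to take $J$ and $M_0$ large.
\end{proof}

Fix a transcendental $u_0$, an algebraic closure $\Omega$ of $\Qb(u_0)$, and elements $u_l\in\Omega$ with $f(u_{l+1})=u_l$. The following lemma is close to results of Pakovich \cite{Pakovich}. We include a proof because we need the uniformity in $F$.

\begin{lem}\label{lem:tower}
There are a finite set $E_f\subset\PP^1$ and an integer $m_f$, depending only on $f$, with the following property. Let $F\subset\Omega$ be a finite extension of $\Qb(u_0)$ such that $F(u_l)$ has genus at most $1$ for all $l$. Then, for all large $l$, the extension $F(u_l)/\Qb(u_l)$ is unramified outside $E_f$ and has degree at most $m_f$.
\end{lem}

\begin{proof}
Let $E_f$ be the set given by Lemma~\ref{lem:ram} for $\pi=\mathrm{id}$ and $\epsilon=1/2$. Let $\pi_l:Y_l\to\PP^1$ correspond to $F(u_l)/\Qb(u_l)$. The degree of $\pi_l$ does not increase with $l$, so it has a constant value $m$ for $l\geq l_0$. For such $l$, the curve $Y_{l+j}$ is the normalization of the whole fibre product of $\pi_l$ and $f^j$. If $\pi_l$ is branched over $z$, then $\pi_{l+j}$ is therefore branched over every point of $f^{-j}(z)$ at which $f^j$ is unramified. For $z\notin E_f$ and $j$ large there are at least $d^j/2$ such points. But $\pi_{l+j}$ has at most $2m$ branch points by Riemann--Hurwitz. So $\pi_l$ is unramified outside $E_f$ for $l\geq l_0$.

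For $l\geq l_0$ let $\hat\pi_l:\hat Y_l\to\PP^1$ be the Galois closure of $\pi_l$. Its function field is obtained from that of $\hat Y_{l_0}$ by adjoining $u_l$. These covers have degree at most $m!$ and are unramified outside $E_f$, so two of them, say with indices $l$ and $l+a$, are isomorphic. This gives a self-map $\varphi$ of $\hat Y_l$ of degree $d^a>1$ with $\hat\pi_l\circ\varphi=f^a\circ\hat\pi_l$. Thus $\hat Y_l$ has genus at most $1$. In genus $1$ the map $f^a$, and hence $f$, would be a Latt\`es map (see \cite{Milnor}). So the Galois group of $\hat\pi_l$ is a finite subgroup of $\mathrm{PGL}_2(\CC)$. Its order is at most $\max(60,2e)$, where $e$ is the largest ramification index.

No point of $E_f$ is exceptional. So there is $J$, depending only on $f$, such that each $z\in E_f$ has a preimage $z'\notin E_f$ under some $f^j$ with $j\leq J$. As $\hat\pi_{l+j}$ is unramified over $z'$, the ramification index of $\hat\pi_l$ over $z$ divides the local degree of $f^j$ at $z'$. Hence $e\leq d^J$ and $m\leq m_f:=\max(60,2d^J)$.
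\end{proof}

\subsection{Fibres of large factors}
We need to extend \eqref{eq:flm} from full fibres of $f^M\circ\pi$ to certain parts of them.

\begin{lem}\label{lem:fibres}
Let $\pi:X\to\PP^1$ be a non-constant map of curves and let $b\geq1$. Consider all factorizations
\[ f^M\circ\pi=\theta\circ\varphi,\qquad\varphi:X\to W,\quad\theta:W\to\PP^1,\quad\deg\theta\leq b, \]
through a curve $W$. As $M\to\infty$, the measures $\varphi^*\delta_w/\deg\varphi$ converge weakly to $\pi^*\mu_f/\deg\pi$, uniformly in the factorization and in $w\in W(\CC)$.
\end{lem}

\begin{proof}
It suffices to find, in any sequence $(\varphi_M,\theta_M,w_M)$ with $M\to\infty$, a subsequence with the asserted limit. Above a branch point of $\theta_M$, the ramified points of $f^M\circ\pi$ have total multiplicity at least $2\deg\varphi_M\geq(2/b)\,d^M\deg\pi$. By Lemma~\ref{lem:ram} with $\epsilon=1/b$, the branch points of $\theta_M$ lie in a fixed finite set for $M$ large. There are finitely many such covers up to isomorphism, so we may assume that $\theta_M=\theta:W\to\PP^1$ is fixed.

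Let $\dist$ be the chordal distance on $\PP^1(\CC)$, with maximum $1$. Then $dd^c\log\dist(\cdot,z)=\delta_z-\omega$, where $\omega$ is the Fubini--Study form. Put $z_M=\theta(w_M)$. We claim that
\[ v_M:=d^{-M}\log\dist(f^M\circ\pi,z_M)\longrightarrow0\quad\text{in }L^1(X(\CC)). \]
Write $\omega=\mu_f+dd^c\chi$ with $\chi$ continuous, and put $v_M'=v_M+d^{-M}\chi\circ f^M\circ\pi$. Then
\[ \pi^*\mu_f+dd^cv'_M=\pi^*\bigl(d^{-M}(f^M)^*\delta_{z_M}\bigr), \]
so $v'_M$ is $\pi^*\mu_f$-subharmonic and $dd^cv_M'\to0$ by \eqref{eq:flm}. Since $f^M\circ\pi$ is surjective, $\sup v'_M\to0$. Hence the $v_M'$ are relatively compact in $L^1$ and all their limits are constant. By Hartogs' lemma the only possible constant is $0$. This proves the claim.

Fix a Riemannian distance $\dist_W$ on $W(\CC)$. As $\theta^*\mu_f$ has continuous potentials, there are Green functions $G_w$ with
\[ dd^cG_w=\delta_w-\theta^*\mu_f/\deg\theta,\qquad G_w=\log\dist_W(\cdot,w)+O(1), \]
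uniformly in $w$. The map $\theta$ is Lipschitz, so $|G_{w_M}\circ\varphi_M|\leq d^M|v_M|+O(1)$. Since $\deg\varphi_M\geq d^M/b$, the functions $G_{w_M}\circ\varphi_M/\deg\varphi_M$ tend to $0$ in $L^1$. Applying $dd^c$ and using $\varphi_M^*\theta^*\mu_f=d^M\pi^*\mu_f$ gives the lemma.
\end{proof}

\section{Proof of the main theorem}
Let $f$ be admissible of degree $d$. We have to study sequences of distinct points $x_i$ which lie in finitely many grand orbits or whose canonical height tends to zero. After passing to a subsequence, such a sequence is of one of the following types:
\begin{enumerate}
\item $\hh_f(x_i)\to0$;
\item $x_i\in\GO_f(\alpha)$ for a wandering point $\alpha$, with $\hh_f(x_i)\geq\eta>0$ and $n(x_i)\to\infty$;
\item $x_i\in\GO_f(\alpha)$ for a wandering point $\alpha$, with $n(x_i)$ bounded.
\end{enumerate}
In type (1) the degrees tend to infinity by Northcott's theorem, and Theorem~\ref{th:yuan} applies. We first prove the same two facts for type (2). In type (3) the degrees are bounded by \eqref{eq:trivial}, and we reduce this case to type (1).

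\subsection{Large degree}
For $k,l\geq0$ put
\[ Z_{k,l}=\{(u,z)\in\PP^1\times\PP^1:f^l(u)=f^k(z)\}. \]

\begin{propo}\label{pr:genus}
There are integers $l\geq k\geq1$ such that every irreducible component of $Z_{k,l}$ which is not contained in $Z_{k-1,l-1}$ has genus at least $2$.
\end{propo}

\begin{proof}
Choose a repelling periodic point $p\notin E_f$, of period $s$. Choose a disc $U$ around $p$, disjoint from $E_f$, on which the branch $\tau$ of $f^{-s}$ fixing $p$ is defined and satisfies $\tau(U)\subset U$. Let $\Sigma$ be the set of holomorphic maps $\sigma:U\to\PP^1(\CC)$ with $f^j\circ\sigma=f^j$ for some $j$. Every such map satisfies $\sigma^{-1}(J_f)=J_f\cap U$ and $\sigma^*\mu_f=\mu_f$. So $\Sigma$ is finite by Theorem~\ref{th:levin}, and we can fix $k\geq1$ with
\begin{equation}\label{eq:sigma}
f^{k-1}\circ\sigma=f^{k-1}\qquad\text{for all }\sigma\in\Sigma.
\end{equation}

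Every component of $Z_{k,l}$ has a generic point $(u_l,z)$, where $z$ is one of the finitely many solutions in $\Omega$ of $f^k(z)=u_0$. It lies in $Z_{k-1,l-1}$ exactly when $f^{k-1}(z)=u_1$. The genus of $\Qb(u_l,z)$ does not decrease with $l$. So it suffices to show that $f^{k-1}(z)=u_1$ whenever this genus is at most $1$ for all $l$.

For such a $z$, apply Lemma~\ref{lem:tower} to $F=\Qb(z)$. For $l=k+js$ with $j$ large, the extension $\Qb(u_l,z)/\Qb(u_l)$ is unramified over $U$. Hence the component with generic point $(u_l,z)$ contains the graph of a holomorphic map $\xi:U\to\PP^1(\CC)$. From $f^k\circ\xi=f^l$ we get $f^k\circ\xi\circ\tau^j=f^k$, so that $\xi\circ\tau^j\in\Sigma$. By \eqref{eq:sigma},
\[ f^{k-1}\circ\xi\circ\tau^j=f^{k-1}=f^{l-1}\circ\tau^j. \]
Thus the component has infinitely many points in common with $Z_{k-1,l-1}$, and is contained in it.
\end{proof}

\begin{propo}\label{pr:disc}
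Let $\alpha$ be wandering and let $k$ be as in Proposition~\ref{pr:genus}. There are a number field $K_0$, over which $f$ and $\alpha$ are defined, and constants $c_1,c_2>0$ such that
\[ \Delta(K_0(x))\geq c_1d^{n(x)}\hh_f(x)-c_2 \]
for all $x\in\GO_f(\alpha)$ with $n(x)\geq k$.
\end{propo}

\begin{proof}
Take $l$ as in Proposition~\ref{pr:genus}. Choose $K_0$ so that the components of $Z_{k,l}$, their normalizations, and the finitely many points above their singularities are also defined over $K_0$.

Put $n=n(x)$ and write $f^n(x)=f^N(\alpha)$. If $N<l$, then $d^n\hh_f(x)\leq d^l\hh_f(\alpha)$, and the inequality holds once $c_2\geq c_1d^l\hh_f(\alpha)$. If $N\geq l$, put
\[ u=f^{N-l}(\alpha),\qquad z=f^{n-k}(x). \]
Then $(u,z)\in Z_{k,l}$. The point $f^{l-1}(u)$ lies in $\OO_f(\alpha)$, while $f^{k-1}(z)=f^{n-1}(x)$ does not, by the definition of the depth. So $(u,z)\notin Z_{k-1,l-1}$, and $(u,z)$ lies on a component of genus at least $2$. It lifts to a point of the normalization with field of definition $K_0(z)$. This field is contained in $K_0(x)$ and has degree at most $d^k$ over $K_0$. Theorem~\ref{th:vojta}, applied to the first projection of each of the finitely many components, gives
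\[ d^{n-l}\hh_f(x)-c_f\leq h(u)\leq c\,\bigl(\Delta(K_0(x))+1\bigr) \]
with $c$ independent of $x$.
\end{proof}

We now compare this with Lemma~\ref{lem:mahler}. The constant $B$ below does not depend on the cover, and the rest of the proof relies on this.

\begin{propo}\label{pr:degree}
Let $\alpha$ be wandering and let $\eta>0$. There is an integer $B=B(f,\alpha,\eta)$ with the following property. For every number field $K\supset K_0$ and every non-constant map of curves $\rho:Y\to\PP^1$ over $K$ there is $n_0$ such that
\[ [K(Q):K]\geq\frac{d^{n(x)}\deg\rho}{B} \]
whenever $Q\in Y$ and $x=\rho(Q)\in\GO_f(\alpha)$ satisfies $\hh_f(x)\geq\eta$ and $n(x)\geq n_0$.
\end{propo}

\begin{proof}
Put $m=\deg\rho$, $n=n(x)$, $D=[K(Q):K]$ and $\lambda=1+c_f/\eta$, so that $h(x)\leq\lambda\hh_f(x)$. For $n$ large we have $n\geq k$ and $x\neq\infty$. Since $K_0(x)\subset K(Q)$, Proposition~\ref{pr:disc} and Lemma~\ref{lem:mahler} give
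\[ c_1d^n\hh_f(x)-c_2\leq2\lambda\Bigl(\frac Dm+c\Bigr)\hh_f(x)+\log D+c \]
with $c=c(Y,\rho,K)$. We divide by $\hh_f(x)\geq\eta$ and use $D\leq md^n$ to get
\[ \frac{2\lambda D}{m}\geq c_1d^n-2\lambda c-\frac{c_2+c+\log(md^n)}{\eta}. \]
For large $n$ the right hand side is at least $c_1d^n/2$. So $B=\lceil4\lambda/c_1\rceil$ has the required property.
\end{proof}

Taking $\rho=\mathrm{id}$ proves Theorem~\ref{th:equi}(i), which is empty for preperiodic $\alpha$.

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem~\ref{th:equi}(ii)]
Put $x_i=\pi(P_i)$. Every subsequence of $(x_i)$ has a further subsequence of type (1) or (2), and type (1) is covered by Theorem~\ref{th:yuan}. So we may assume that $(x_i)$ is of type (2). Let $B$ be given by Proposition~\ref{pr:degree}, and fix $M\geq1$.

We claim that, for large $i$, the $\Gal(\Qb/K)$-orbit of $P_i$ is a disjoint union of unramified fibres of maps $\varphi:X\to W$ with $f^M\circ\pi=\theta\circ\varphi$ and $\deg\theta\leq B!$.

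Let $\rho:Y\to\PP^1$ be the Galois closure of $f^M\circ\pi$, with group $G$, and write $X=Y/G_X$. Let $K'\supset KK_0$ be a number field over which $Y$, the elements of $G$ and the map $Y\to X$ are defined. Let $P$ be any $K$-conjugate of $P_i$, let $Q\in Y$ lie above $P$, and put $x=\rho(Q)$. For large $i$ the point $x$ has depth $n(x_i)-M$ and canonical height at least $\eta$. It is not one of the finitely many branch points of $\rho$, because its depth tends to infinity. The conjugates of $Q$ over $K'(x)$ then form an orbit $HQ$, where $H\subset G$ is the decomposition group. By Proposition~\ref{pr:degree} and \eqref{eq:trivial},
\[ |H|=\frac{[K'(Q):K']}{[K'(x):K']}\geq\frac{|G|}{B} \]
for large $i$. So $H$ contains a normal subgroup $H_0$ of $G$ of index at most $B!$.

Let $\varphi:X\to W=Y/G_XH_0$ be the quotient map. It is defined over $K'$, and $W\to\PP^1$ has degree at most $B!$. The fibre of $\varphi$ through $P$ is unramified and is the image of $H_0Q$, so it consists of $K'$-conjugates of $P$. By conjugation, the whole $\Gal(\Qb/K')$-orbit of $P$ is a union of unramified fibres of $\varphi$. Such orbits partition the $\Gal(\Qb/K)$-orbit of $P_i$, and the claim follows.

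Thus, for every fixed $M$ and all large $i$, the uniform measure on the Galois orbit of $P_i$ is a convex combination of measures $\varphi^*\delta_w/\deg\varphi$ as in Lemma~\ref{lem:fibres}, with $b=B!$. Since $b$ does not depend on $M$, that lemma completes the proof.
\end{proof}

\subsection{Forward orbits}
The next proposition deals with type (3). As in \cite{GTZ} and \cite{Pakovich}, we start by pulling the rational points back along the iterates.

\begin{propo}\label{pr:forward}
Let $f,g$ be admissible and let $\alpha,\beta$ be wandering for $f,g$ respectively. If a non-fibral curve $C\subset\PP^1\times\PP^1$ contains infinitely many points of $\OO_f(\alpha)\times\OO_g(\beta)$, then it contains infinitely many points with both coordinates preperiodic.
\end{propo}

\begin{proof}
Let $f,g,\alpha,\beta$ be defined over $K$. As $C$ is non-fibral, both $N$ and $M$ tend to infinity along the given points $(f^N(\alpha),g^M(\beta))$.

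Fix $k\geq0$. For $l\geq0$ let $\mathcal C_l$ be the finite set of components of $(f^l,g^k)^{-1}(C)$ with infinitely many $K$-rational points. It is non-empty because of the points $(f^{N-l}(\alpha),g^{M-k}(\beta))$, and $(f,\mathrm{id})$ maps $\mathcal C_{l+1}$ to $\mathcal C_l$. So we can choose $C_l\in\mathcal C_l$ with $(f,\mathrm{id})(C_{l+1})=C_l$ for all $l$. Each $C_l$ is defined over $K$, and has genus at most $1$ by Faltings' theorem \cite{Faltings}. Its function field can be identified with $F(u_l)$, where $F=\Qb(C_0)$ and $u_l$ is the first coordinate on $C_l$. By Lemma~\ref{lem:tower}, the first projection of $C_l$ has degree at most $m_f$ for all large $l$.

Let $w$ be a periodic point of $f$, and take $l$ to be a large multiple of its period. The fibre of $C_l$ over $w$ provides a point $v_k$ with
\[ [K(w,v_k):K(w)]\leq m_f,\qquad(w,g^k(v_k))\in C. \]
Now let $k\to\infty$. The points $g^k(v_k)$ lie in a finite set, so $\hh_g(v_k)\to0$. The $v_k$ have bounded degree, so they are preperiodic for large $k$ by Northcott's theorem. Hence $C$ has a point with preperiodic coordinates above each of the infinitely many periodic points of $f$.
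\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that the projection $C_j$ of $C$ to the coordinates $(1,j)$ is special for every $j\geq2$. Passing to multiples, we may assume that $C_j$ is preperiodic under $(f_1^{a_1},f_j^{a_j})$ with $a_1$ independent of $j$. Every forward image of $C$ under $(f_1^{a_1},\dots,f_r^{a_r})$ then lies in one of the finitely many sets
\[ \{x:(x_1,x_j)\in C_j'\text{ for all }j\geq2\}, \]
where $C'_j$ is a forward image of $C_j$. These sets are finite over the first factor, so $C$ is special, contrary to our assumption. We can therefore replace $C$ by a projection which is not special. So let $r=2$, with maps $f,g$ and coordinates $x,y$.

If no $\epsilon$ has the required property, there are distinct points $(x_i,y_i)\in C$ such that each of the sequences $(x_i)$ and $(y_i)$ is of type (1), (2) or (3). The ratio of the degrees of $x_i$ and $y_i$ is bounded above and below. The degrees tend to infinity in type (1), and by Theorem~\ref{th:equi}(i) also in type (2), while they are bounded in type (3). So either both sequences are of type (3) or neither is.

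If both are, let $n$ bound their depths. Proposition~\ref{pr:forward} applies to the curve $(f^n,g^n)(C)$. That curve, and hence $C$, contains infinitely many points with preperiodic coordinates. We replace our sequence by these points, whose coordinates give sequences of type (1).

We may thus assume that neither sequence is of type (3). Lift the points to the normalization $X$ of $C$, and take Galois orbits over a field of definition of all the data. By Theorems~\ref{th:yuan} and \ref{th:equi}(ii), applied once to $x$ and once to $y$, the limit distribution of these orbits is
\[ \frac{x^*\mu_f}{\deg x}=\frac{y^*\mu_g}{\deg y}. \]
This measure has no atoms, so its support contains a point at which both $x$ and $y$ are unramified. There a local branch $\sigma$ of $x\circ y^{-1}$ satisfies the hypothesis of Theorem~\ref{th:jx}. The curve given by that theorem has infinitely many points in common with $C$, so it equals $C$. Hence $C$ is special, a contradiction.
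\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{th:main} the curve $C$ is preperiodic under some $\Phi=(f^a,f^b)$. On a forward image of period $p$ the map $\Phi^p$ has degree both $d^{ap}$ and $d^{bp}$, so $a=b$. One of the given points of $C$ satisfies an equation $f^n(x)=f^m(y)$, with $n=m$ in the case of the small orbit. Its $\Phi$-orbit is infinite, satisfies the same equation, and lies on the finitely many curves $\Phi^j(C)$. So the equation holds on some $\Phi^j(C)$, and $f^{n+aj}(x)=f^{m+aj}(y)$ holds on $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} J. P. Bell, Y. Matsuzawa and M. Satriano, \emph{On dynamical cancellation}, arXiv:2106.11544.

\bibitem{Bourgain} \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, preprint, arXiv:2612.21341.

\bibitem{BT} A. Bridy and T. J. Tucker, \emph{$ABC$ implies a Zsigmondy principle for ramification}, J. Number Theory \textbf{182} (2018).

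\bibitem{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116.

\bibitem{DML} \emph{Dynamical Mordell--Lang conjecture for endomorphisms of $\mathbb G_m\times\mathbb A^1$}, preprint, arXiv:2612.50237.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem{FLM} A. Freire, A. Lopes and R. Ma\~n\'e, \emph{An invariant measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983).

\bibitem{GNY} D. Ghioca, K. D. Nguyen and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{GTZ} D. Ghioca, T. J. Tucker and M. E. Zieve, \emph{Intersections of polynomial orbits, and a dynamical Mordell--Lang conjecture}, Invent. Math. \textbf{171} (2008).

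\bibitem{JX} Z. Ji and J. Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.

\bibitem{Levin} G. M. Levin, \emph{Symmetries on the Julia set}, Math. Notes \textbf{48} (1990).

\bibitem{Lyubich} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems \textbf{3} (1983).

\bibitem{Manin} \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, preprint, arXiv:2612.37749.

\bibitem{Milnor} J. Milnor, \emph{On Latt\`es maps}, Dynamics on the Riemann sphere, Eur. Math. Soc., 2006.

\bibitem{OAI} OpenAI, preprint on Vojta's height inequality, 2026; cited after \cite{Bourgain} and \cite{Manin}.

\bibitem{Pakovich} F. Pakovich, \emph{Algebraic curves $A^{\circ l}(x)-U(y)=0$ and arithmetic of orbits of rational functions}, Mosc. Math. J. \textbf{20} (2020).

\bibitem{Tame} F. Pakovich, \emph{Tame rational functions: decompositions of iterates and orbit intersections}, J. Eur. Math. Soc. \textbf{25} (2023).

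\bibitem{Poonen} B. Poonen, \emph{Mordell--Lang plus Bogomolov}, Invent. Math. \textbf{137} (1999).

\bibitem{Schmidt} H. Schmidt, \emph{Polynomial dynamics and local analysis of small and grand orbits}, arXiv:2009.07609.

\bibitem{Silverman} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984).

\bibitem{Vojta} P. Vojta, \emph{A more general $abc$ conjecture}, Internat. Math. Res. Notices (1998), no.~21.

\bibitem{XYZ} J. Xie, S. Yang and A. Zheng, \emph{Dynamical Mordell--Lang conjecture for split self-maps of affine curve times projective curve}, arXiv:2602.08608.

\bibitem{Yuan} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008).

\bibitem{Zhang} S.-W. Zhang, \emph{Distribution of almost division points}, Duke Math. J. \textbf{103} (2000).

\end{thebibliography}

\end{document}
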